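# Extracting the isovector partner of the X(3872) from triangle–tree interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangle singularity (TS) of the $D_{s1}(2536)\bar DD^*$ loop has been proposed as a probe of the $W_{c1}$, the predicted isovector partner of the $X(3872)$, through line shapes computed from an assumed interaction. We solve the inverse problem. In $B^0\to\pi^-K^0D^{*+}\bar D^0$ the triangle interferes with the tree-level $D_{s1}$ band, and we show that the Dalitz distribution near the TS determines the modulus and phase of the elastic $D^{*+}\bar D^0$ amplitude uniquely. This holds at finite $D_{s1}$ width, for any finite-range $S$-wave interaction, with unknown vertices and unknown regular backgrounds. For constant vertices and backgrounds, the amplitude follows in closed form from the band shape at two total energies. The inverse scattering lengths of the $W_{c1}$ and $Z_c(3900)$ channels are then the two roots of a quadratic equation, and the $J/\psi\pi^+$ mode tells them apart. The method requires large event samples.

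## I. Introduction

A structure in a hadronic mass spectrum can come from a pole, a threshold cusp, or a triangle singularity (TS) [1,2]. The position of a TS is fixed by masses alone, while its strength is set by an on-shell rescattering amplitude [3]. A TS therefore carries information on scattering between hadrons that cannot be prepared as beams.

The $D\bar D^*$ system is a natural application. It hosts the $X(3872)$ [4], whose properties have been used to predict an isovector partner $W_{c1}$ with $I^G(J^{PC})=1^-(1^{++})$ [5–7]. Lattice QCD supports the prediction [8]. The charged $W_{c1}$ is expected as a virtual state $8^{+8}_{-5}$ MeV below threshold [5]. It would produce only a mild cusp, and it has not been observed.

The use of a TS to measure the $X(3872)$ mass was introduced in Ref. [9] and extended to the $D_{s1}(2536)\bar DD^*$ loop in Ref. [10]. Tan *et al.* [11] inserted a coupled-channel contact amplitude into this loop and found that the $K\bar D^0D^{*0}$ spectrum responds to the $W_{c1}$ pole. They present this as a proof of principle and leave backgrounds and interference for later work. Such a spectrum is multiplied by an unknown production factor. It also depends on the $C$-odd interaction, which Ref. [11] omits, because $\bar D^0D^{*0}$ is not a $C$ eigenstate. Shi *et al.* [12] stressed the mixing of the two $C$-parities and proposed femtoscopy of Coulomb-free pairs such as $D^0D^{*-}$. Their correlation function is essentially the average of the $W_{c1}$ and $Z_c(3900)$ contributions, and it requires a source model.

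An elastic triangle is always accompanied by a tree diagram, in which the resonance decays without rescattering. Their interference cancels the leading singularity in mass projections [13–16], but it remains visible in the Dalitz plot [13,15,17]. Rescattering in sequential decays has also been studied in nuclear physics [18], and interference at a cusp is used to measure $\pi\pi$ scattering lengths [19]. We know of no earlier proof that a TS distribution can be inverted for the complex amplitude when the vertices and backgrounds are unknown.

In this work we give such a proof, using the tree diagram as a reference wave. We study
$$B^0\to\pi^-D_{s1}^+\bar D^0,\qquad D_{s1}^+\to K^0D^{*+}.$$
This decay has the same weak vertex as the first mode of Ref. [11]. The $D^{*+}\bar D^0$ pair is purely isovector, so it contains no $X(3872)$, and it has no Coulomb interaction. The main results are the reconstruction formula (13), its closed form (17), and the separation (19) of the $W_{c1}$ from the $Z_c(3900)$.

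Section II derives the decay amplitude. Section III inverts the distribution and discusses the size of the effect. Section IV summarizes.

## II. The tree and triangle diagrams and coupled-channel scattering

We work in the $D^{*+}\bar D^0$ rest frame. Let $\mathbf k$ and $\mathbf q$ be the $\bar D^0$ and kaon momenta, and let $m_s$ and $\Gamma$ be the $D_{s1}$ mass and width. The independent variables are
$$
E=M_{D^{*+}\bar D^0}-m_{D^*}-m_D=\frac{k^2}{2\mu},\qquad
w=M_{K^0D^{*+}\bar D^0}-m_s-m_D,\qquad z=\hat{\mathbf k}\cdot\hat{\mathbf q}.
$$
We use $m_s=2535.11$, $\Gamma=0.92$, $m_{D^*}=2010.26$, $m_D=1864.84$ and $m_K=497.61$ MeV [20]. The reduced masses of $D^{*+}\bar D^0$ and $D_{s1}^+\bar D^0$ are $\mu=967.4$ MeV and $\mu_s=1074.5$ MeV. The charmed mesons are nonrelativistic, and the $D^*$ is treated as stable.

For an intermediate $\bar D^0$ of momentum $\mathbf p$, the $D_{s1}\bar D$ energy denominator is
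$$
w+\frac{q^2}{2(m_s+m_D)}-\frac{p^2}{2m_D}-\frac{(\mathbf q-\mathbf p)^2}{2m_s}+\frac{i\Gamma}{2}=-\frac{Q(\mathbf p)}{2\mu_s},
$$
where
$$
Q(\mathbf p)=(\mathbf p-\mathbf a)^2-b^2,\quad
\mathbf a=\frac{m_D\,\mathbf q}{m_s+m_D},\quad
b^2=2\mu_sw+i\gamma,\quad \gamma=\mu_s\Gamma .\tag{1}
$$
For real $w$ we take $\mathrm{Im}\,b>0$. The tree diagram has $\mathbf p=\mathbf k$, and
$$
Q\equiv Q(\mathbf k)=2ka(z_0-z)=x-i\gamma,\qquad z_0=\frac{k^2+a^2-b^2}{2ka},\tag{2}
$$
with $x=2\mu_s(m_s-M_{K^0D^{*+}})$.

The Fourier transform of $1/Q(\mathbf p)$ is $\phi(\mathbf r)=e^{i\mathbf a\cdot\mathbf r+ibr}/(4\pi r)$. The scalar triangle is its overlap with an outgoing spherical wave, which gives the standard logarithm [3]
$$
L=\int d^3r\,\frac{e^{ikr}}{r}\,\phi
=\int_0^\infty dr\,e^{i(k+b)r}\,\frac{\sin ar}{ar}
=\frac{i}{2a}\ln\frac{k+b+a}{k+b-a}.\tag{3}
$$
The TS is at $k+b=a$. For $\Gamma\to0$ it lies in the physical region for
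$$
M_{D^{*+}\bar D^0}\in[3875.10,\,3877.74]\ \mathrm{MeV},\qquad
M_{K^0D^{*+}\bar D^0}\in[4399.95,\,4402.89]\ \mathrm{MeV}.\tag{4}
$$

Fix $E$ inside this window, away from its upper end. The kinematics give $a^2\simeq(75.4\ \mathrm{MeV})^2+215\ \mathrm{MeV}\,(w-E)$, so $|da/db|\lesssim0.1$. Hence $k+b-a$ has a simple zero at
$$
w_T\simeq\frac{(a-k)^2}{2\mu_s}-\frac{i\Gamma}{2}.
$$
This zero is not real, because $\mathrm{Im}\,b>0$ on the real axis. Let $U$ be a small open rectangle in $\mathrm{Re}\,w>0$, symmetric about the real axis, that contains $w_T$ and no other zero. Both $a$ and $b$ are holomorphic in $U$ with positive real parts, so $w_T$ is the only branch point of $L$ there.

We make three assumptions.

1. The $D\bar D^*$ interaction is smooth, acts in the $S$ wave, and vanishes beyond some distance $R$. It may be nonlocal, energy dependent, absorptive, and coupled to other channels. As in Refs. [11,12], the long-range tail of pion exchange is omitted.

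2. The product $\mathcal V(\mathbf p)$ of the production and decay vertices is an arbitrary polynomial in $\mathbf p$, with coefficients holomorphic in $U$. It is a vector in $D^*$ polarization space. This covers the sizable $D$-wave part of $D_{s1}\to D^*K$ [21] and threshold factors from the $D_{s1}\bar D$ interaction.

3. All other mechanisms add a *regular* amplitude. This means that it is holomorphic for $w\in U$ and that, for real $w$, its azimuthal average is holomorphic in $z$ on a domain containing $[-1,1]$ and $z_0$. An incoherent background, meromorphic in $U$, may be added to the rate.

The backgrounds may depend on $E$ in any way. In particular, they may contain the $W_{c1}$ and $Z_c$ produced at short distance. Kaon rescattering on the $\bar D^0$ is also counted as background, since its own TS lies at the opposite end of the $D_{s1}$ band.

The $D_{s1}$ contribution is the overlap of the source with the final scattering state,
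$$
\int d^3r\,\bigl[e^{-i\mathbf k\cdot\mathbf r}+\psi_s(r)\bigr]\,\mathcal V(-i\nabla)\,\phi(\mathbf r),
\qquad \psi_s=f\,\frac{e^{ikr}}{r}\quad(r>R).\tag{5}
$$
Here $f(E)$ is the elastic $D^{*+}\bar D^0$ amplitude. The plane wave gives the tree term $\mathcal V(\mathbf k)/Q$.

In the second term, both $\psi_s$ and $\phi$ are symmetric about $\mathbf a$. We may therefore replace $\mathcal V$ by its azimuthal average $\bar{\mathcal V}$. This is a polynomial in $p^2$ and $\mathbf p\cdot\mathbf a$, and hence in $p^2-k^2$ and $Q(\mathbf p)$. As in the usual tensor reduction, we write
$$
\bar{\mathcal V}=\mathcal V_0+(p^2-k^2)\,\mathcal V_1(\mathbf p)+\mathcal V_2(\mathbf p)\,Q(\mathbf p),
\qquad \mathcal V_0=\bar{\mathcal V}\big|_{p=k,\ z=z_0}.\tag{6}
$$
The three pieces contribute as follows.

- Since $Q(-i\nabla)\phi=\delta^3(\mathbf r)$, the $\mathcal V_2$ piece involves only derivatives of $\psi_s$ at the origin. It is regular.
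- In the $\mathcal V_1$ piece we integrate by parts. The function $(\nabla^2+k^2)\psi_s$ vanishes for $r>R$, and $\phi$ is entire in $\mathbf a$ and $b$, so this piece is also regular.
- The $\mathcal V_0$ piece equals $\mathcal V_0(fL+\beta_R)$, with the regular remainder
$$
\beta_R=\int_0^Rdr\,\bigl[r\psi_s-fe^{ikr}\bigr]\,e^{ibr}\,\frac{\sin ar}{ar}.\tag{7}
$$

Collecting all regular terms in $\mathcal B$, we obtain
$$
\mathcal M=\frac{\mathcal V(\mathbf k)}{Q}+f\,\mathcal V_0\,L+\mathcal B.\tag{8}
$$
That the logarithm multiplies an on-shell amplitude is well known [13,15]. What we need in addition is that the same vector $\mathcal V_0$ is the azimuthally averaged tree vertex at its pole.

The amplitude $f$ is the element $f_{11}$ of a two-channel matrix. Channel 1 is $D^{*+}\bar D^0$. Channel 2 is $D^+\bar D^{*0}$, which opens at $E=\delta=1.41$ MeV, inside the window (4). Its momentum is $k_2=\sqrt{2\mu(E-\delta)}$, with $k_2=i|k_2|$ below threshold. The sum and difference of the two channels have the quantum numbers of the $W_{c1}$ and the $Z_c$, respectively [12]. With isospin broken only by $\delta$,
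$$
\hat f^{-1}=\begin{pmatrix}\bar\kappa-ik&\kappa_x\\ \kappa_x&\bar\kappa-ik_2\end{pmatrix},
\qquad \kappa_{W}=\bar\kappa+\kappa_x,\quad \kappa_{Z}=\bar\kappa-\kappa_x.\tag{9}
$$
The functions $\kappa_W(E)$ and $\kappa_Z(E)$ are analytic at the thresholds, and they are complex when hidden-charm decays are included. Their threshold values are the inverse scattering lengths. A small positive value means a virtual state, and a small negative value means a bound state. Equation (9) is needed only to interpret $f$ once it has been measured.

## III. Results and discussion

We first show that the distribution determines $f$. Let $\rho(w,z)$ be the rate at fixed $E$, divided by phase space. It is summed over the $D^*$ polarization and averaged over all angles other than $z$; we denote this operation by $\langle\cdots\rangle$. For any function $F$, let $\tilde F(w,z)=F(w^*,z^*)^*$. Squaring Eq. (8) gives
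$$
\rho=H_2\,L\tilde L+H_1L+\tilde H_1\tilde L+H_0,\tag{10}
$$
where
$$
H_2=N|f|^2,\qquad
H_1=f\,\Bigl\langle\mathcal V_0\cdot\Bigl(\frac{\tilde{\mathcal V}}{\tilde Q}+\tilde{\mathcal B}\Bigr)\Bigr\rangle,\qquad
N=\langle\mathcal V_0\cdot\tilde{\mathcal V}_0\rangle .\tag{11}
$$
The term $H_0$ contains the squared tree diagram, its interference with $\mathcal B$, the square of $\mathcal B$, and the incoherent background. All the $H_i$ are meromorphic in $U$. We assume that $N$ does not vanish identically.

The values of $\rho$ for real $w$ fix its analytic continuation into $U$. Let $\mathrm{Disc}$ be the change after one counterclockwise turn around $w_T$, and $\widetilde{\mathrm{Disc}}$ the change after one clockwise turn around $w_T^*$. From Eq. (3),
$$
\mathrm{Disc}\,L=\widetilde{\mathrm{Disc}}\,\tilde L=\frac{\pi}{a},\qquad
\mathrm{Disc}\,\tilde L=\widetilde{\mathrm{Disc}}\,L=0 .
$$
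The $H_i$ are single valued, so
$$
H_2=\frac{a^2}{\pi^2}\,\widetilde{\mathrm{Disc}}\,\mathrm{Disc}\,\rho,\qquad
H_1=\frac a\pi\,\mathrm{Disc}\,\rho-H_2\tilde L .\tag{12}
$$
Thus $H_2$ and $H_1$ are fixed by the distribution alone.

Now take $w$ real and continue $H_1$ in $z$ to $z_0^*$, where $\tilde Q$ vanishes. The background term has no pole there. The vector $\mathcal V_0$ does not depend on the azimuth of $\mathbf k$, so only the azimuthal average of $\tilde{\mathcal V}$ enters. By Eq. (6), this average equals $\mathcal V_0^*$ at $z_0^*$. Hence $\tilde QH_1\to Nf$, with the same $N$ as in $H_2$, and
$$
\boxed{\,f^*(E)=\frac{H_2}{\lim_{z\to z_0^*}\tilde Q\,H_1}\,}\tag{13}
$$
If $H_2$ vanishes identically, then $f=0$.

It follows that any two models that satisfy assumptions 1–3 and give the same distribution have the same $f(E)$. There is no continuous or discrete ambiguity. The production strength and its energy dependence, the $D_{s1}$ polarization, the $D/S$ ratio, the backgrounds and the short-distance wave function all drop out. This does not conflict with Schmid's theorem [13], because $z$ is not integrated over.

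Equation (13) is a uniqueness statement, and one would not continue noisy data numerically. In practice the regular functions are expanded in a finite basis, and Eq. (10) is fitted linearly in their coefficients. Equation (12) guarantees that the coefficients in $H_2$ and $H_1$ cannot be traded against background parameters.

At leading order this fit can be solved by hand. Take $\mathcal V$ independent of $\mathbf p$, as in Ref. [11]. Take $\mathcal V$ and the backgrounds independent of $w$ and $z$, apart from known kinematic factors. With $\beta=\langle\mathcal V^*\cdot\mathcal B\rangle/N$ and $c=fL+\beta$,
$$
\rho=N\left|\frac1{x-i\gamma}+c\right|^2+\rho_0
=\frac{A_0+A_1x}{x^2+\gamma^2}+A_2 .\tag{14}
$$
The constant $\rho_0$ contains all background that does not interfere. At each $(w,E)$ the $D_{s1}$ band is therefore a Fano profile [22], with the three measurable parameters
$$
A_0=N(1+2\gamma\,\mathrm{Im}\,c),\qquad A_1=2N\,\mathrm{Re}\,c,\qquad A_2=N|c|^2+\rho_0 .\tag{15}
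$$
With $\sigma=1-2i\gamma c$, they combine into
$$
F\equiv A_0-i\gamma A_1=N\sigma,\qquad
G\equiv A_0+2\gamma^2A_2=\frac N2\bigl(1+|\sigma|^2\bigr)+2\gamma^2\rho_0 .\tag{16}
$$

One value of $w$ is not enough, even if $\beta=\rho_0=0$. The replacement $(N,\sigma)\to(N|\sigma|^2,1/\sigma^*)$ leaves $F$ and $G$ unchanged, and it turns an enhanced band into a depleted one.

Two values of $w$ are enough. Let $\Delta$ denote the difference between them at the same $E$. Then
$$
\Delta|F|^2=N^2\Delta|\sigma|^2,\qquad 2\Delta G=N\Delta|\sigma|^2,\qquad \Delta F=-2i\gamma Nf\,\Delta L .
$$
Whenever $\Delta|F|^2\ne0$, the first two relations give $N$, and the third gives
$$
\boxed{\,f(E)=\frac{i}{\gamma}\,\frac{\Delta F}{\Delta L}\,\frac{\Delta G}{\Delta|F|^2}\,}\tag{17}
$$
No expansion in $\Gamma$, $f$ or the background has been made.

The error caused by the finite range can be bounded. Keeping the $w$ dependence of $\beta_R$ changes the result of Eq. (17) to exactly $f+\Delta\beta_R/\Delta L$. In Eq. (7) we use $|\Delta e^{ibr}|\le r|\Delta b|$ and $|d(\sin y/y)/dy|\le\frac12$. This gives
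$$
\left|\frac{\Delta\beta_R}{\Delta L}\right|\le\frac{|\Delta b|+|\Delta a|/2}{|\Delta L|}\int_0^Rdr\,r\,\bigl|r\psi_s-fe^{ikr}\bigr| .\tag{18}
$$

We next recover the $W_{c1}$ from $f$. Inverting Eq. (9) gives
$$
f=\frac{\bar\kappa-ik_2}{d},\qquad d=\kappa_W\kappa_Z-i\bar\kappa(k+k_2)-kk_2 .
$$
The measured combination
$$
g\equiv\frac1f+i(k+k_2)=\frac{\kappa_W\kappa_Z+k_2^2}{\bar\kappa-ik_2}
$$
has no branch point at the first threshold. Suppose that $\kappa_W\kappa_Z\ne0$ at $E=\delta$. Split $1/g$ into its even and odd parts in $k_2$, writing $1/g=u(E)-ik_2\,v(E)$. This split is unique, and it gives $\bar\kappa=u/v$ and $\kappa_W\kappa_Z=1/v-k_2^2$. Hence $\kappa_W$ and $\kappa_Z$ are the two roots of
$$
\boxed{\,v\,\kappa^2-2u\,\kappa+1-v\,k_2^2=0\,}\tag{19}
$$
This holds to all orders in the effective-range expansion. It therefore allows the energy-dependent interaction needed for a resonant $Z_c$ [12]. The poles on all sheets are the zeros of $d$.

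If $\kappa_W$ and $\kappa_Z$ are constant, two energies suffice. The equation
$$
g\,\bar\kappa-\kappa_W\kappa_Z=ik_2g+k_2^2\tag{20}
$$
is linear in $\bar\kappa$ and $\kappa_W\kappa_Z$. Two copies of it have a unique solution when the two values of $g$ differ. For given $g$, Eq. (20) is quadratic in $k_2$, so at most one choice of the second energy fails.

The amplitude $f$ is symmetric under $\kappa_W\leftrightarrow\kappa_Z$, so it cannot say which root belongs to the $W_{c1}$. Existing $Z_c$ data can be used for this. Alternatively, one can use $B^0\to\pi^-K^0J/\psi\,\pi^+$. Its amplitude is Eq. (8) without the tree term and with $f$ replaced by the transition amplitude. By $G$-parity, the latter is an analytic factor times
$$
f_{11}-f_{21}=\frac{\kappa_W-ik_2}{d}.
$$
Let $H_2^\psi$ be the coefficient of $L\tilde L$ in this mode. Near $E=\delta$,
$$
|\bar\kappa-ik_2|^2\,\frac{H_2^\psi}{H_2}\ \propto\
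\begin{cases}
1+2|k_2|\,\mathrm{Re}\,\kappa_W^{-1}+O(k_2^2),&E<\delta,\\[2pt]
1+2k_2\,\mathrm{Im}\,\kappa_W^{-1}+O(k_2^2),&E>\delta.
\end{cases}\tag{21}
$$
The two slopes of this cusp select the root whenever the roots differ at $E=\delta$.

The neutral state studied in Ref. [11] follows from the same $\kappa_W$. In the contact theory [5,11], the $C$-even neutral poles satisfy
$$
2\kappa_0\kappa_W-i(\kappa_0+\kappa_W)(k_n+k_c)-2k_nk_c=0,\tag{22}
$$
where $k_n$ and $k_c$ are the $D^0\bar D^{*0}$ and $D^+D^{*-}$ momenta. This equation is linear in the isoscalar parameter $\kappa_0$, which the $X(3872)$ pole therefore fixes. The $W_{c1}^0$ is then another solution of Eq. (22), with no free parameter left.

To show the size of the effect, we evaluate the formulas at $E=0.5$ MeV, where $k=31.1$ MeV and $k_2=42.0\,i$ MeV. We choose $w=1$ and $5$ MeV, near the two ends of the band:

| $w$ (MeV) | $a$ (MeV) | $b$ (MeV) | $2\gamma L$ (MeV) |
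|---|---|---|---|
| 1 | 76.1 | $47.5+10.4i$ | $16.5+34.7i$ |
| 5 | 81.6 | $103.8+4.8i$ | $0.8+16.9i$ |

We set $\beta=0$ and take $\kappa_Z=125$ MeV purely for illustration. The value $\kappa_W=125$ MeV corresponds to the predicted virtual state about 8 MeV below threshold. We compare it with no $C$-even interaction and with a bound state:

| $W_{c1}$ | $\kappa_W$ (MeV) | $f$ (fm) | $\sigma(w{=}1)$ | $\sigma(w{=}5)$ | ratio of $A_0$ |
|---|---|---|---|---|---|
| virtual | $125$ | $1.49+0.37i$ | $1.292-0.059i$ | $1.129+0.026i$ | 1.145 |
| absent | $\infty$ | $0.67+0.07i$ | $1.124-0.043i$ | $1.058+0.003i$ | 1.062 |
| bound | $-125$ | $-0.53+0.04i$ | $0.911+0.052i$ | $0.955+0.006i$ | 0.954 |

The predicted virtual state more than doubles the enhancement of the band, while the bound state turns it into a depletion. For these two slices, with $R=1$ fm and $|r\psi_s-fe^{ikr}|\le|f|$ for $r<R$, the bias (18) is below 7% of $|f|$.

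One might expect the large tree term to dilute the triangle signal, but in the ideal case it does not. Consider one bin in $E$, with $N$ and $\beta$ known and $\rho_0=0$. Write $\rho=N|Y|^2$ with $Y=1/Q+fL+\beta$. The derivatives of $\rho$ with respect to $\mathrm{Re}f$ and $\mathrm{Im}f$ are $2N\,\mathrm{Re}(Y^*L)$ and $-2N\,\mathrm{Im}(Y^*L)$. The Fisher information $I_{ij}=\int d\Phi\,\partial_i\rho\,\partial_j\rho/\rho$ therefore obeys
$$
\mathrm{tr}\,I=4\int d\Phi\,N|L|^2=\frac{4\,n_\triangle}{|f|^2},\tag{23}
$$
where $n_\triangle$ is the number of events that the triangle alone would give. A background-free measurement of the triangle alone has the same trace, but all its information concerns $|f|$. The tree term redistributes this information between modulus and phase.

The required samples are nevertheless large. As a rough estimate, $n$ band events shared equally between the two slices give the ratio of $A_0$ to a relative accuracy of about $2/\sqrt n$. A $3\sigma$ separation in the example then needs $n\sim10^3$ for virtual versus bound, and $n\sim6\times10^3$ for virtual versus absent. These numbers ignore backgrounds and the mass resolution, which must be comparable to $\Gamma$ or better. With the production vertex of Ref. [11], only a few per mille of $B^0\to\pi^-D_{s1}^+\bar D^0$ decays have $w<6$ MeV. We do not claim that present data suffice.

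The derivation uses no property specific to $B$ decays. Equations (13) and (17) apply to any short-distance source of $D_{s1}\bar D$ pairs, and to other narrow resonances whose decay product rescatters on a spectator, provided assumptions 1–3 hold. Applied to the mode $B^0\to\pi^-K^+\bar D^0D^{*0}$ of Ref. [11], they give the average of the $C$-even and $C$-odd elastic $D^{*0}\bar D^0$ amplitudes.

## IV. Summary

We have shown that the $D_{s1}(2536)\bar DD^*$ triangle mechanism can be used to measure the $W_{c1}$ without assuming a model for its interaction. In $B^0\to\pi^-K^0D^{*+}\bar D^0$, the coefficient of the squared triangle logarithm is $N|f|^2$, and the residue of its interference with the tree diagram is $Nf$. Both are fixed by the distribution, so the complex amplitude $f$ is determined for unknown vertices and regular backgrounds. At leading order it follows from two slices in the total energy. Its threshold structure yields the $W_{c1}$ and $Z_c(3900)$ parameters, including the sign that distinguishes a virtual state from a bound state.

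These statements assume a finite-range $S$-wave interaction and a stable $D^*$. Corrections from the pion-exchange tail and the $D^*$ width, and a sensitivity study with detector effects, remain to be worked out.

## References

[1] L. D. Landau, Nucl. Phys. **13**, 181 (1959).

[2] S. Coleman and R. E. Norton, Nuovo Cim. **38**, 438 (1965).

[3] F.-K. Guo, X.-H. Liu and S. Sakai, Prog. Part. Nucl. Phys. **112**, 103757 (2020).

[4] S. K. Choi *et al.* (Belle), Phys. Rev. Lett. **91**, 262001 (2003).

[5] Z.-H. Zhang *et al.*, JHEP **08**, 130 (2024), arXiv:2404.11215.

[6] T. Ji, X.-K. Dong, F.-K. Guo, C. Hanhart and U.-G. Meißner, arXiv:2502.04458.

[7] X.-K. Dong, F.-K. Guo, C. Hanhart, T. Ji and U.-G. Meißner, arXiv:2608.16266.

[8] M. Sadl *et al.*, Phys. Rev. D **111**, 054513 (2025).

[9] F.-K. Guo, Phys. Rev. Lett. **122**, 202002 (2019).

[10] M.-J. Yan *et al.*, arXiv:2208.03943.

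[11] Q.-L. Tan, M.-J. Yan, C.-S. An, C.-R. Deng and X.-H. Liu, arXiv:2611.15158.

[12] P.-P. Shi, M. Albaladejo, F.-K. Guo and J. Nieves, arXiv:2608.01237.

[13] C. Schmid, Phys. Rev. **154**, 1363 (1967).

[14] A. V. Anisovich and V. V. Anisovich, Phys. Lett. B **345**, 321 (1995).

[15] A. P. Szczepaniak, arXiv:1510.01789.

[16] V. R. Debastiani, S. Sakai and E. Oset, arXiv:1809.06890.

[17] E. Braaten, L.-P. He, K. Ingles and J. Jiang, arXiv:2004.12841.

[18] R. Fox, Phys. Rev. **125**, 311 (1962).

[19] N. Cabibbo, Phys. Rev. Lett. **93**, 121801 (2004).

[20] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[21] Belle Collaboration, arXiv:0709.4184; LHCb Collaboration, arXiv:2308.00587.

[22] U. Fano, Phys. Rev. **124**, 1866 (1961).
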